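\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Stability and Instability of Degree Distributions\\ in Recursive Trees with Dependent Fitnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a Malthusian condition, the degree distribution of a recursive tree converges if the fitness of each vertex depends only on its own degree and weight. We ask whether this remains true when the fitness may also depend, however weakly, on nearby vertices. For the Barab\'asi--Albert tree it does not. For every $\eps>0$, one can multiply the fitness of each vertex by a factor in $[1,1+\eps]$, depending only on its degree and that of its parent, so that almost surely the degree distribution has no limit. For the uniform recursive tree we find a sharp threshold in the range of the dependence. Every sufficiently small perturbation of range at most two obeys a strong law of large numbers for all bounded local statistics, with no regularity assumption. On the other hand, there are arbitrarily small perturbations of range three under which the proportion of leaves oscillates forever. A large but bounded perturbation can have this effect at range one.
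\end{abstract}

\section{Introduction}

A \emph{recursive tree} is grown by joining each new vertex to one of the vertices already present. Choosing this vertex uniformly gives the \emph{uniform recursive tree}, and choosing it in proportion to its degree gives the \emph{Barab\'asi--Albert tree} \cite{BA}. The basic fact about such models is that the proportion of vertices of each degree converges. This was shown for linear preferential attachment in \cite{BRST,Mori}, for general functions of the degree in \cite{RTV}, and for vertices with multiplicative weights in \cite{BCDR,DO}. Iyer \cite{Iyer} unified these tree models by allowing the \emph{fitness} of a vertex, that is, its relative chance of being chosen, to be any function of its degree and its weight. His strong law follows from Nerman's theorem \cite{Nerman}. The argument needs the fitnesses of different vertices to evolve independently in continuous time.

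In many models of interest they do not; see \cite{Vazquez} for the role of local rules in network science. The work closest to ours is that of Fountoulakis and Iyer \cite{FI}, who obtain a limiting degree distribution when the fitness depends on the weights of the children of a vertex. A related result for simplicial complexes is in \cite{FIMS}. Local limits are also known when a newcomer walks from a uniform vertex towards the root \cite{BBH}. Less is known when the fitness depends on the \emph{degrees} of nearby vertices, as in the random friend tree \cite{friend} or the model of \cite{k2}. Non-convergence has been proved for the proportions of three competing types in a preferential attachment graph \cite{HJ}, but there the types do not affect the graph, whose degree distribution converges.

One might expect that a local rule close to a classical one must obey a law of large numbers. Most vertices are young, a typical vertex is far from the root, and each generation adds fresh noise. We show that this expectation is false, and for the uniform recursive tree we determine exactly the ranges of dependence for which it is true. The obstruction is not the condensation studied in \cite{BCDR,DO,Iyer}: in our examples no vertex has degree of linear order. Instead, vertices relay the behaviour of the root to a positive fraction of the tree.

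\subsection{Notation}
Trees are rooted, and edges point away from the root. We write $p(v)$ for the parent of $v$ and $\deg^+(v,T)$ for its number of children in $T$. A \emph{leaf} is a vertex without children. The relation $u\preceq v$ means that $u$ is $v$ or an ancestor of $v$. The positive constants $c,C$ may change from line to line.

We set $H(D)=\sum_{1\le i<D}1/i$. If an integer-valued process $I\ge1$ increases by unit steps, then the squared jumps of $H(I)$ sum to at most $2$. Hence \emph{$H(I)$ minus its compensator is a martingale bounded in $L^2$}. We use this several times.

\subsection{Description of Model}
Vertices carry independent weights $W_v$ with law $\mu$ on $\mathbb{R}_+$. Let $B_r(v,T)$ be the directed tree spanned by the vertices within distance $r$ of $v$, pointed at $v$, with each vertex marked by its weight and its out-degree in $T$. A function of $(v,T)$ has \emph{range $r$} if it is a measurable function of the isomorphism class of $B_r(v,T)$.

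A \emph{fitness function} is a positive function $f$ of finite range. The tree $\cT_1$ consists of the root $1$. Given $\cT_n$, we form $\cT_{n+1}$ by attaching the vertex $n+1$ to $v$ with probability
\[
\frac{f(v,\cT_n)}{\cZ_n},\qquad\text{where}\quad \cZ_n=\sum_{u\in\cT_n}f(u,\cT_n).
\]
We write $(\cF_n)$ for the natural filtration. If each vertex instead reproduces at rate $f$ in continuous time, we obtain a process $(T_t)_{t\ge0}$ with jump chain $(\cT_n)$. At range $0$ we have $f=f(\deg^+(v,T),W_v)$, which is the model of \cite{Iyer} with one new vertex per step.

\subsection{Quantities of Interest}
Let $N_k(n,B)$ count the vertices of $\cT_n$ with out-degree $k$ and weight in the Borel set $B$, and put $N_k(n)=N_k(n,\mathbb{R}_+)$. For range $0$, Theorem~2.1 of \cite{Iyer} says that each $N_k(n,B)/n$ converges almost surely to a constant, provided that for some $\lambda>0$
\[
1<m(\lambda):=\E\sum_{n\ge1}\prod_{i=0}^{n-1}\frac{f(i,W)}{f(i,W)+\lambda}<\infty .
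\]
This condition holds if $1\le f\le\kappa$, since then $1/\lambda\le m(\lambda)\le\kappa/\lambda$. It also holds if $k+1\le f(k,w)\le(1+\eps)(k+1)$ with $\eps<1$, since then $1/(\lambda-1)\le m(\lambda)\le(1+\eps)/(\lambda-1-\eps)$ for $\lambda>1+\eps$. So within these two bands, independent fitnesses always give convergence, however irregular $f$ is. We stay within these bands and remove the independence.

Define the \emph{critical contrast} $\kappa_r$ as the supremum of all $\kappa\geq1$ with the following property: for every $\mu$ and every $f$ of range $r$ with values in $[1,\kappa]$, each $N_k(n,B)/n$ converges almost surely to a constant. Thus $\kappa_0=\infty$.

\subsection{Open Problems}
We leave open the exact values of $\kappa_1$ and $\kappa_2$, the stability of sublinear preferential attachment, and whether the weights can be removed from Theorem~\ref{th:three}. Our counterexamples are built for the purpose, and it would be interesting to know which monotonicity conditions exclude them. The conjectures of \cite{Iyer}, which concern range $0$ without the Malthusian condition, are not addressed here.

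\subsection{Overview of Results}
\noindent\textbf{Section~\ref{sec:ba}:} We perturb the Barab\'asi--Albert tree.
\begin{itemize}
\item Theorem~\ref{th:ba} shows that arbitrarily small multiplicative perturbations of range one can destroy the convergence of the degree distribution. No weights are needed. The mechanism resembles the phase locking of oscillators \cite{Kuramoto}.
\end{itemize}
\textbf{Section~\ref{sec:stable}:} We consider weak dependence of range two.
\begin{itemize}
\item Theorem~\ref{th:stable} is a strong law, with a polynomial rate, for every such perturbation of the uniform recursive tree. We trace disagreements between coupled trees, in the spirit of \cite{vdBM}, to obtain a renewal equation with a signed kernel.
\end{itemize}
\textbf{Section~\ref{sec:unstable}:} We show that neither hypothesis of Theorem~\ref{th:stable} can be dropped.
\begin{itemize}
\item Theorem~\ref{th:one} gives non-convergence at range one with bounded fitness. It uses a recursion of the kind that governs queues in series \cite{GW}.
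\item Theorem~\ref{th:three} gives non-convergence at range three with fitness arbitrarily close to a constant. It stores a bit as a majority of many noisy components, an idea going back to von Neumann \cite{vN}. It may be compared with G\'acs's non-ergodic automaton with positive rates \cite{Gacs}.
\end{itemize}
Together, Theorems~\ref{th:stable}, \ref{th:one} and \ref{th:three} give
\[
\boxed{\;1<\kappa_2\le\kappa_1<\infty,\qquad \kappa_r=1\quad\text{for all } r\ge3.\;}
\]

\section{Instability of the Barab\'asi--Albert Tree}\label{sec:ba}

\begin{theorem}\label{th:ba}
For every $\eps>0$ there is a function $F:\N_0\times\N\to\mathbb{R}_+$ with
\[
k+1\le F(k,j)\le(1+\eps)(k+1)
\]
and the following property. Give a vertex with $k$ children, whose parent has $j$ children, the fitness $F(k,j)$, taking $j=1$ for the root. Then almost surely there is a $k$ for which $N_k(n)/n$ does not converge.
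\end{theorem}

\subsection{The Attachment Rule}
We may assume $\eps\le1/100$. Put $D_v=\deg^+(v,T)+1$ and $X_v=H(D_v)$. The \emph{level} of $v$ is $l_v=\lfloor\log_4\min(D_v,D_{p(v)})\rfloor$, and the root, treated as an only child, has level $0$. The fitness is
\[
f(v,T)=D_v(1+\eps\psi_v),\qquad
\psi_v=\begin{cases}
\lfloor\sqrt{X_v}\rfloor \bmod 2,& l_v=0,\\
\lfloor 2^{l_v}(X_{p(v)}-X_v)\rfloor \bmod 2,& l_v\ge1.
\end{cases}
\]
Leaves have fitness $1$. Writing $\Delta$ for the increment from time $n$ to time $n+1$, we have
\begin{equation}\label{eq:drift}
\E[\Delta X_v\mid\cF_n]=(1+\eps\psi_v)/\cZ_n .
\end{equation}
Thus the root alternates between two speeds, over longer and longer periods. We will see that almost all vertices of large degree are forced to keep pace with it.

Since $\sum_vD_v=2n-1$, setting $\rho_-=0.495$ and $\rho_+=0.505$ gives
\begin{equation}\label{eq:rho}
\frac{\rho_-D_v}{n-1/2}\le\Prob(v\text{ is chosen}\mid\cF_n)\le\frac{\rho_+D_v}{n-1/2}.
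\end{equation}

\subsection{A Locking Lemma}
Let $g(D)=\prod_{1\le i<D}(1-\frac1{2i})$, which is of order $D^{-1/2}$. For $v\le n$ let
\[
O_v(n)=\sup_{n'\ge n}\big|(X_v-X_1)(n')-(X_v-X_1)(n)\big| .
\]

\begin{lemma}\label{lem:lock}
We have $\E[O_v(n)\mid\cF_n]\le C\sum_{u\preceq v}g(D_u(n))$.
\end{lemma}

\begin{proof}
Let $v$ have parent $u$, and put $\Gamma=X_u-X_v$. The level of $v$ never decreases. Fix $l\ge l_v(n)$ and put $h=2^{-l}$. Let $\tau$ and $\tau'$ be the first times, from $n$ onwards, at which $l_v\ge l$ and $l_v>l$ respectively. We claim that
\begin{equation}\label{eq:level}
\E\Big[\sup_{\tau\le i\le\tau'}|\Gamma(i)-\Gamma(\tau)|\;\Big|\;\cF_n\Big]\le Ch .
\end{equation}
Summing over $l$ bounds the expected future oscillation of $\Gamma$ by $C(g(D_u(n))+g(D_v(n)))$. Summing over the edges between $v$ and the root then proves the lemma.

After time $\tau$, the squared increments of $\Gamma$ sum to at most $2\sum_{i\ge4^l}i^{-2}\le4h^2$. By \eqref{eq:drift}, the drift of $\Gamma$ is $\eps(\psi_u-\psi_v)/\cZ$.

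Suppose first that $l\ge1$. At level $l$ the drift is non-positive when $\lfloor\Gamma/h\rfloor$ is odd, and non-negative when it is even, whatever the value of $\psi_u$. Define
\[
\Psi(x)=h\int_0^{x/h}(-\sin\pi y)^+\,\dd y .
\]
Then $|\Psi(x)-x/\pi|\le h$ and $0\le\Psi'\le1$. Moreover, $\Psi'$ has Lipschitz constant $\pi/h$, and it vanishes where $\lfloor x/h\rfloor$ is even. By Taylor's formula, for $\tau\le i\le\tau'$,
\[
\Psi(\Gamma(i))-\Psi(\Gamma(\tau))\le\sum_{j=\tau}^{i-1}\Psi'(\Gamma(j))\big(\Delta\Gamma(j)-\E[\Delta\Gamma(j)\mid\cF_j]\big)+2\pi h .
\]
The sum is a martingale with variance at most $4h^2$. Doob's inequality therefore bounds the expected supremum of $\Gamma(i)-\Gamma(\tau)$ by $Ch$. Using $(\sin\pi y)^+$ instead gives the same bound for $\Gamma(\tau)-\Gamma(i)$.

If $l=0$, the martingale part of $\Gamma$ has variance at most $4$. The total absolute drift up to time $\tau'$ is at most $\sum_{i\ge n}(\one_{\{D_u(i)\le3\}}+\one_{\{D_v(i)\le3\}})/\cZ_i$, and by \eqref{eq:drift} this has conditional mean at most $2H(4)$. This proves \eqref{eq:level}.
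\end{proof}

Put $\eta=\eps/20$. Call a vertex $v\le2n$ \emph{$(K,n)$-exceptional} if $D_v(2n)\ge K$ and either $v>n$ or $O_v(n)>\eta$. Let $J_K(n)$ be the number of such vertices.

\begin{lemma}\label{lem:exc}
We have $\E J_K(n)\le CnK^{-2.3}$, where $C$ depends only on $\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho},
\begin{equation}\label{eq:g}
\E[\Delta g(D_u)\mid\cF_n]\le-\frac{0.24}{n-1/2}\,g(D_u).
\end{equation}
Let $S_u=\sum_{v\succeq u}D_v$. In each step it increases by $2$ with probability at most $\rho_+S_u/(n-1/2)$, and otherwise stays the same. Since $\Delta S_u\,\Delta g(D_u)\le0$ and $2\rho_+-0.24=0.77$, the sum $V_n=\sum_{u\le n}S_ug(D_u)$ satisfies
\[
\E V_{n+1}\le\Big(1+\frac{0.77}{n-1/2}\Big)\E V_n+1 .
\]
By induction, $\E V_n\le5(n-1/2)$. Also $\sum_{v\le N}\sum_{u\preceq v}g(D_u(N))\le V_N$. Take $N=\lfloor nK^{-1.9}\rfloor$. Applying Lemma~\ref{lem:lock}, and then \eqref{eq:g} between times $N$ and $n$, we get
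\[
\E\sum_{v\le N}O_v(n)\le CN(N/n)^{0.24}\le CnK^{-2.3}.
\]
Markov's inequality now bounds the number of exceptional vertices $v\le N$.

For $N<v\le2n$ we use the rising factorial $D^{(q)}=D(D+1)\cdots(D+q-1)$ with $q=60$. It increases by $qD^{(q)}/D$ when $D$ increases by one. So \eqref{eq:rho} gives $\E[D_v(2n)^{(q)}]\le C(n/v)^{q\rho_+}\le CK^{57.6}$. Hence $\Prob(D_v(2n)\ge K)\le CK^{-2.4}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ba}}
Let $b_K=\liminf_{i\to\infty}\frac1i\sum_{j\le i}2^{-j}J_K(2^j)$. By Lemma~\ref{lem:exc} and two applications of Fatou's lemma,
\begin{equation}\label{eq:bK}
\liminf_{K\to\infty}K^{2.2}b_K=0\quad\text{almost surely.}
\end{equation}
We work on the event that every $N_k(n)/n$ converges, discarding null sets as we go, and derive a contradiction. Let $I_K(n)$ be the number of vertices with $D_v\ge K$, and put $P_K=\lim_nI_K(n)/n$. These limits may be random.

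\smallskip\noindent\emph{A lower bound on the tail.} The count $I_{K+1}$ increases exactly when a vertex with $D_v=K$ is chosen. By \eqref{eq:rho} and the strong law for bounded martingale differences,
\[
\rho_-K(P_K-P_{K+1})\le P_{K+1}\le\rho_+K(P_K-P_{K+1}).
\]
As $P_1=1$, the first inequality gives $P_K\ge cK^{-1/\rho_-}\ge cK^{-2.1}$. The second then gives
\begin{equation}\label{eq:tail}
P_K-P_{K+1}\ge cK^{-3.1}.
\end{equation}

\noindent\emph{The speed of the root.} Leaves have fitness $1$, so $H(I_2(n))$ has drift $(n-I_2(n))/(I_2(n)\cZ_n)$. Its martingale part converges, and $H(I_2(2n))-H(I_2(n))\to\log2$. Therefore
\[
\sum_{i=n}^{2n-1}\frac1{\cZ_i}\longrightarrow\vartheta:=\frac{P_2}{1-P_2}\log2\ge\rho_-\log2>\frac13 .
\]
Call $j$ \emph{fast} if $\psi_1=1$ throughout $[2^j,2^{j+1})$, and \emph{slow} if $\psi_1=0$ throughout. By \eqref{eq:drift} and martingale convergence, the increment $X_1(2^{j+1})-X_1(2^j)$ lies in $[\vartheta-o(1),(1+\eps)\vartheta+o(1)]$. It tends to $\vartheta$ along slow $j$, and to $(1+\eps)\vartheta>\vartheta+6\eta$ along fast $j$.

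The value of $\psi_1$ changes only when $X_1$ passes a perfect square. It follows that the fast indices and the slow indices both have lower density greater than $1/3$. So along each of the two sets, $\liminf_j2^{-j}J_K(2^j)\le3b_K$.

\smallskip\noindent\emph{The contradiction.} Let $K'$ be the least integer with $H(K')\ge H(K)+\vartheta+2\eta$. Let $K''$ be the greatest integer with $H(K'')\le H(K)+\vartheta+4\eta$. Take $n=2^j$ with $j$ large.

If $j$ is slow, every non-exceptional vertex with $D_v(2n)\ge K'$ has $D_v(n)\ge K$. If $j$ is fast, every non-exceptional vertex with $D_v(n)\ge K$ has $D_v(2n)\ge K''$. Dividing the resulting counts by $n$ and passing to the limit gives
\[
2P_{K'}\le P_K+3b_K\qquad\text{and}\qquad 2P_{K''}\ge P_K-3b_K .
\]
Hence $P_{K'}-P_{K''}\le3b_K$. But $K'\sim e^{\vartheta+2\eta}K$ and $K''\sim e^{\vartheta+4\eta}K$, so \eqref{eq:tail} gives $P_{K'}-P_{K''}\ge cK^{-2.1}$ for all large $K$. This contradicts \eqref{eq:bK}. \qed

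\section{Stability of the Uniform Recursive Tree at Range Two}\label{sec:stable}

\begin{theorem}\label{th:stable}
Let $\mu$ be arbitrary, and let $f$ have range $2$ and values in $[1,1+10^{-4}]$. For every bounded function $\phi$ of finite range there is a constant $\pi(\phi)$ such that, almost surely,
\[
\frac1n\sum_{v\in\cT_n}\phi(v,\cT_n)=\pi(\phi)+O(n^{-1/25}).
\]
In particular, $N_k(n,B)/n$ and $\cZ_n/n$ converge almost surely to constants.
\end{theorem}

Throughout this section $\eps=10^{-4}$ and $\kappa=1+\eps$. The function $\phi$ has range $R$, and we may assume $|\phi|\le1$. Constants may depend on $R$.

\subsection{Description of the Continuous Time Embedding}
Let $Y$ be a Yule tree with Ulam--Harris labels and root $\varnothing$. The individual $x$ is born at time $\sigma_x$, and from then on has children at rate $\kappa$. Give each $x$ an independent weight $W_x$ and an independent mark $U_x$, uniform on $[0,\kappa]$. Call $x$ \emph{doubtful} if $U_x>1$. Each individual has doubtful children at rate $\eps$.

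For each $y\in Y$ we build a tree $T^y$ with root $y$. Examine the strict descendants $x$ of $y$ in order of birth, and accept $x$ if $p(x)$ has been accepted and $U_x\le f(p(x),T^y_{\sigma_x-})$. Here $T^y_t$ is the part of $T^y$ born by time $t$. Then $T=T^\varnothing$ is our process in continuous time, and each $T^y$ is a copy of it started at time $\sigma_y$.

The copy $T^y$ is a function of $\omega_y=(W_y;(\sigma_x-\sigma_y,W_x,U_x)_{x\succ y})$. Let $\cG_y$ be generated by all the other birth times, marks and weights, so that $\omega_y$ is independent of $\cG_y$. A variable is \emph{decided at the birth of $x$} if it is determined by the marked and weighted history of $Y$ up to time $\sigma_x$, without using $W_x$. Such a variable is $\cG_x$-measurable.

\subsection{A Screening Lemma}
Let $y=x_0,x_1,\dots,x_n=v$ be a line of descent, and put $m=\lfloor n/2\rfloor$. Say that $v$ is \emph{exposed to $y$ at time $t$} if $\sigma_v\le t$ and there are doubtful individuals $z_1,\dots,z_m$, not on this line, with
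\[
p(z_j)\in\{x_{2j-2},x_{2j-1}\}\quad\text{and}\quad\sigma_{z_1}<\dots<\sigma_{z_m}\le t .
\]
This event does not involve the descendants of $v$. The next lemma is the only place where we use the range of $f$.

\begin{lemma}\label{lem:screen}
Let $u\prec y$ and $y\in T^u$. If $v\in T^u_t\cap T^y_t$ has different sets of descendants in these two trees, then $v$ is exposed to $y$ at time $t$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be the first time at which the two subtrees rooted at $x_i$ differ, so that $\tau_0\le\dots\le\tau_n\le t$. Fix $i\ge1$ and let $z$ be the individual born at time $\tau_i$. It is accepted in only one of the trees, while its parent is in both. So $z$ is doubtful, and the two balls of radius $2$ around $p(z)$ differ just before $\tau_i$.

The subtrees at $x_i$ agree before $\tau_i$, so $p(z)$ is $x_i$ or a child of $x_i$. In the second case, the only vertex of the ball outside that subtree is $x_{i-1}$, so its out-degrees in the two trees differ. Then some child of $x_{i-1}$, born during $[\tau_{i-1},\tau_i)$, is accepted in only one tree and is therefore doubtful.

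In both cases, $x_{i-1}$ or $x_i$ has a doubtful child born during $[\tau_{i-1},\tau_i]$. This child belongs to only one tree, so it is not on the line. Now take $i=1,3,\dots,2m-1$.
\end{proof}

Using $t^k/k!\le8^ke^{t/8}$, the mean number of individuals exposed to $y$ at time $\sigma_y+t$ is at most
\begin{equation}\label{eq:exposed}
\sum_{n\ge0}\frac{(\kappa t)^n}{n!}\,\frac{(2\eps t)^{\lfloor n/2\rfloor}}{\lfloor n/2\rfloor!}\le e^{t/4}\sum_{n\ge0}(8\kappa)^n(16\eps)^{\lfloor n/2\rfloor}\le11e^{t/4}.
\end{equation}
Write $y\to x$ if $x$ is doubtful and its parent is exposed to $y$ at time $\sigma_x$. This event is a function of $\omega_y$ and is decided at the birth of $x$. By \eqref{eq:exposed}, $\E\sum_{x:\,y\to x}e^{-(\sigma_x-\sigma_y)/2}\le44\eps$. Let $\cC_y$ consist of $y$ and all individuals reachable from it by a chain of arrows. Conditioning along the chain gives
\begin{equation}\label{eq:chains}
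\E\Big[\sum_{x\in\cC_y\setminus\{y\}}e^{-(\sigma_x-\sigma_y)/2}\;\Big|\;\cG_y\Big]\le\sum_{k\ge1}(44\eps)^k\le45\eps .
\end{equation}

Let $Q_y(t)$ count the individuals $x\succeq y$, born by time $t$, that either lie fewer than $R$ generations below $y$ or have an $R$th ancestor exposed to $y$ at time $t$. By \eqref{eq:exposed},
\begin{equation}\label{eq:Q}
\E[Q_y(t)\mid\cG_y]\le Ce^{(t-\sigma_y)/2}.
\end{equation}
Define the scores
\[
S^u_y(t)=\sum_{x\in T^u_t,\;x\succeq y}\phi(x,T^u_t),\qquad S_y(t)=S^y_y(t).
\]
The next lemma expresses the score of a subtree of $T$ in terms of the copies $T^x$.

\begin{lemma}\label{lem:expand}
For each $y\ne\varnothing$ there are coefficients $\xi_y(x)\in\{0,\pm1\}$, not depending on $\phi$ or $t$, such that
\[
\Big|S^\varnothing_y(t)-\sum_{x\in\cC_y}\xi_y(x)S_x(t)\Big|\le2\sum_{x\in\cC_y}Q_x(t).
\]
Moreover, $\xi_y(y)=\one_{\{y\in T\}}$, $\xi_y$ vanishes outside $\cC_y$, and $\xi_y(x)$ is decided at the birth of $x$.
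\end{lemma}

\begin{proof}
If $y\notin T$, take $\xi_y=0$. In general, let $u\prec y$ with $y\in T^u$. Consider the individuals $x\succ y$ whose parent lies in both $T^u$ and $T^y$. Let $\cD^+$ be the set of those lying only in $T^u$, and $\cD^-$ the set of those lying only in $T^y$. By Lemma~\ref{lem:screen}, $y\to x$ for every $x\in\cD^+\cup\cD^-$.

If a vertex common to both trees lies at least $R$ generations below $y$ and has different values of $\phi$ in them, then the subtrees at its $R$th ancestor differ. So Lemma~\ref{lem:screen} also gives
\[
\Big|S^u_y(t)-S_y(t)-\sum_{x\in\cD^+}S^u_x(t)+\sum_{x\in\cD^-}S^y_x(t)\Big|\le2Q_y(t).
\]
Start with $u=\varnothing$, apply the same inequality to each new term $S^u_x$ and $S^y_x$, and continue. The procedure ends because only finitely many individuals are born by time $t$. No member of $\cD^+\cup\cD^-$ descends from another, so each $S_x$ and each $Q_x$ occurs at most once. Whether $S_x$ occurs, and with which sign, depends only on acceptance decisions about $x$ and its ancestors.
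\end{proof}

\subsection{A Signed Renewal Equation}
Put $m_\phi(t)=\E S_\varnothing(t)$, with $m_\phi(t)=0$ for $t<0$.

\begin{lemma}\label{lem:mean}
There is a constant $\pi(\phi)$ with $|m_\phi(t)-\pi(\phi)m_1(t)|\le Ce^{t/2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expand} to each child $y$ of $\varnothing$, and use $\E[S_x(t)\mid\cG_x]=m_\phi(t-\sigma_x)$. With \eqref{eq:chains} and \eqref{eq:Q}, this yields
\[
m_\phi=z+\nu*m_\phi,\qquad|z(t)|\le Ce^{t/2},\qquad\nu=\E\sum_{p(y)=\varnothing}\sum_{x\in\cC_y}\xi_y(x)\delta_{\sigma_x}.
\]
The signed measure $\nu$ does not depend on $\phi$. For signed measures on $\mathbb{R}_+$ we use the norm $\|\beta\|=\int e^{-t/2}|\beta|(\dd t)$, which is submultiplicative under convolution.

The terms with $x=y$ and $y$ not doubtful contribute Lebesgue measure to $\nu$. Hence \eqref{eq:chains} gives $\|\nu-\Leb\|\le2\eps+90\kappa\eps\le0.01$. By the intermediate value theorem, there is an $\alpha\in(0.98,1.02)$ with $\int e^{-\alpha t}\nu(\dd t)=1$. Then $\beta=\nu-\alpha\Leb$ satisfies $\|\beta\|\le0.05$ and $\int e^{-\alpha t}\beta(\dd t)=0$.

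Let $\mathcal R=\delta_0+\alpha e^{\alpha t}\dd t$, the convolution inverse of $\delta_0-\alpha\Leb$. Then $m_\phi=\mathcal R*z+\zeta*m_\phi$, where
\[
\zeta=\mathcal R*\beta=\beta-\alpha\Big(\int_{(t,\infty)}e^{\alpha(t-t')}\beta(\dd t')\Big)\dd t,\qquad
\|\zeta\|\le\Big(1+\frac{\alpha}{\alpha-1/2}\Big)\|\beta\|<1 .
\]
As $m_\phi$ is locally bounded, iteration gives $m_\phi=\mathcal R*z'$, where $z'=\sum_{k\ge0}\zeta^{*k}*z$ satisfies $|z'(t)|\le Ce^{t/2}$. Therefore
\[
m_\phi(t)=c_\phi e^{\alpha t}+O(e^{t/2}),\qquad c_\phi=\alpha\int_0^\infty e^{-\alpha t}z'(t)\,\dd t .
\]
Since $m_1(t)\ge e^t$, we have $c_1>0$, and we may take $\pi(\phi)=c_\phi/c_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stable}}
Subtracting $\pi(\phi)$ and rescaling, we may assume $|m_\phi(t)|\le Ce^{t/2}$. Fix $t$, and let $\mathcal A$ be the set of $y$ with $\sigma_{p(y)}\le t/2<\sigma_y$. The birth times of its members have intensity $\kappa e^{\kappa t/2}$ on $(t/2,\infty)$. Put $\bar S_x=S_x(t)-m_\phi(t-\sigma_x)$ and
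\[
\Sigma_j=\sum_{y\in\mathcal A}\ \sum_{x\text{ exactly $j$ generations below }y}\xi_y(x)\bar S_x .
\]
The vertices born by time $t/2$ contribute at most $e^{\kappa t/2}$ to $\E|S_\varnothing(t)|$. All others descend from, or belong to, $\mathcal A$. So Lemma~\ref{lem:expand}, \eqref{eq:chains} and \eqref{eq:Q} give
\[
\E\Big|S_\varnothing(t)-\sum_{j\ge0}\Sigma_j\Big|\le Ce^{\kappa t/2+t/4}.
\]

For fixed $j$, the terms of $\Sigma_j$ are orthogonal. Indeed, if $x$ and $x'$ both occur in it, neither descends from the other. On the event $\sigma_{x'}<\sigma_x$, both coefficients and $\bar S_{x'}$ are $\cG_x$-measurable, while $\E[\bar S_x\mid\cG_x]=0$.

The second moment of the Yule process gives $\E[\bar S_x^2\mid\cG_x]\le2e^{2\kappa(t-\sigma_x)}$. The sum of $e^{-2\kappa(\sigma_x-\sigma_y)}$ over the $j$th generation below $y$ has mean $2^{-j}$. Hence $\E\Sigma_j^2\le2^{-j}e^{3\kappa t/2}$, and altogether
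\[
\E|S_\varnothing(t)|\le Ce^{3\kappa t/4}\le Ce^{0.8t}.
\]

The tree $T$ contains a Yule tree of rate $1$, so $\inf_te^{-t}|T_t|>0$ almost surely. Consequently $\int_0^\infty|S_\varnothing(t)|\,|T_t|^{-0.9}\,\dd t<\infty$ almost surely. Given the jump chain, the holding times are independent exponential variables with rates $\cZ_n\le\kappa n$. A series of independent exponential variables converges only if the series of their means does. So $\Phi_n=\sum_v\phi(v,\cT_n)$ satisfies
\begin{equation}\label{eq:series}
\sum_nn^{-1.9}|\Phi_n|<\infty\quad\text{almost surely.}
\end{equation}

Finally, $\E2^{\deg^+(v,\cT_n)}\le\prod_{i<n}(1+\kappa/i)\le Cn^\kappa$. By the Borel--Cantelli lemma, the maximum degree is almost surely $O(\log n)$, and so $|\Phi_{n+1}-\Phi_n|=O(\log^Rn)$. If $|\Phi_n|\ge n^{0.96}$ for some large $n$, then $|\Phi_i|\ge n^{0.96}/2$ for $n\le i\le n+n^{0.95}$. These terms contribute at least $cn^{0.01}$ to \eqref{eq:series}, so this happens only finitely often. \qed

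\section{Non-convergence with Bounded Fitnesses}\label{sec:unstable}

\begin{theorem}\label{th:one}
For every sufficiently large $b$ there is a fitness function of range $1$, with values in $\{1,b\}$ and not depending on the weights, such that almost surely
\[
\liminf_{n\to\infty}\frac{N_0(n)}n\le\frac1{21}<\frac1{13}\le\limsup_{n\to\infty}\frac{N_0(n)}n .
\]
\end{theorem}

\begin{theorem}\label{th:three}
Let $\mu$ be uniform on $\{0,1,2\}$. For every $\eps>0$ there is a fitness function of range $3$, with values in $[1-\eps,1+\eps]$, such that $\cZ_n=n$ for all $n$ and, almost surely,
\[
\liminf_{n\to\infty}\frac{N_0(n)}n<\frac12<\limsup_{n\to\infty}\frac{N_0(n)}n .
\]
\end{theorem}

\subsection{A Switching Lemma}
For each theorem we construct two rules that differ only near the root but give different proportions of leaves. We then alternate between them.

\begin{lemma}\label{lem:switch}
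Let $\mu$ have finite support. Let $f^+$ and $f^-$ have range $r\ge1$, be bounded away from $0$ and $\infty$, and agree except at vertices within distance $r-1$ of the root. Suppose that almost surely $\limsup N_0(n)/n\ge x_+$ under $f^+$, and $\liminf N_0(n)/n\le x_-$ under $f^-$. Then both inequalities hold almost surely under a single rule of range $r$, which equals $f^+$ or $f^-$ according to the out-degree of the root.
\end{lemma}

\begin{proof}
Any rule of this form has range $r$. Under it, the out-degree of the root tends to infinity almost surely. Every finite tree with weights in the support of $\mu$ is reached with positive probability under $f^\pm$, so the hypotheses hold from every such initial tree.

We choose $0=k_0<k_1<\cdots$, and while the root has out-degree in $[k_i,k_{i+1})$ we use $f^+$ for even $i$ and $f^-$ for odd $i$. Suppose that $k_0,\dots,k_i$ have been chosen, with $i$ even. If $f^+$ were used forever after this point, then almost surely $N_0(n)/n>x_+-2^{-i}$ for some $n\ge i$. Choose $k_{i+1}$ so large that, with probability at least $1-2^{-i}$, this happens before the out-degree of the root reaches $k_{i+1}$. This probability is unaffected by later choices. Odd $i$ is treated symmetrically, and the Borel--Cantelli lemma finishes the proof.
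\end{proof}

\subsection{Range One: Proof of Theorem~\ref{th:one}}
A leaf has fitness $b$. A non-root vertex with $k\ge1$ children has fitness $b$ if its parent has at least $k+2$ children, and fitness $1$ otherwise. Once it has a child, the root has fitness $b$ under $f^+$ and fitness $1$ under $f^-$.

We use continuous time and Ulam--Harris labels. Let $G(v,k)$ be the time at which $v$ reaches $k$ children, with $G(v,0)$ its time of birth. Thus $G(ui,0)=G(u,i)$. Let $I_t$ be the number of vertices that are not leaves at time $t$.

\smallskip\noindent\emph{Growth under $f^+$.} Put $A(v,k)=\E e^{bG(v,k)/2}$, so that $A(\varnothing,k)=2^k$. After time $\max(G(v,k),G(p(v),k+2))$, the vertex $v$ reproduces at rate $b$ for as long as it has only $k$ children. So
\[
A(v,k+1)\le2\big(A(v,k)+A(p(v),k+2)\big).
\]
Induction on $n$, and then on $k$, gives $A(v,k)\le4^{k+2n}$ for $v\in\{1,2\}^n$. The probability that some $v\in\{1,2\}^n$ is born after time $8n/b$ is therefore at most $32^ne^{-4n}$, which is summable. Hence, almost surely,
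\begin{equation}\label{eq:plus}
\liminf_{t\to\infty}t^{-1}\log I_t\ge b(\log2)/8>b/12 .
\end{equation}

\noindent\emph{Growth under $f^-$.} Put $\lambda=b/20$ and $x=2/\lambda$, taking $b\ge40$. Let $a(v,k)=\E e^{-\lambda G(v,k)}$. All rates are at most $b$, so with $q=20/21$,
\begin{equation}\label{eq:a1}
a(v,0)\le q^{i_1+\dots+i_n}\qquad\text{for }v=i_1\cdots i_n .
\end{equation}
Let $k\ge1$. Either $G(v,k+1)\ge G(p(v),k+2)$, or the $(k+1)$st child of $v$ is born while $v$ has rate $1$. This gives
\[
a(v,k+1)\le a(v,k)/\lambda+a(p(v),k+2),
\]
with the last term absent for the root. Let $d(v)$ be the number of indices $i_j\ge2$ in $v$. We claim that
\begin{equation}\label{eq:a2}
a(v,k)\le2^nx^{d(v)+(k-1)^+}.
\end{equation}
This is clear for the root. For $v=ui$, induction on $n$ gives $a(v,1)\le a(v,0)=a(u,i)\le2^nx^{d(v)}$. The recursion and the inequality $d(u)+1\ge d(v)$ then carry \eqref{eq:a2} from $k$ to $k+1$.

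Take the geometric mean of \eqref{eq:a2} and \eqref{eq:a1} with weights $\gamma=1/20$ and $1-\gamma$. Summing over generation $n$, we obtain
\[
\sum_{v\in\N^n}a(v,0)\le\Big(2^\gamma q^{1-\gamma}+(2x)^\gamma\sum_{i\ge2}q^{(1-\gamma)i}\Big)^n .
\]
Since $2^\gamma q^{1-\gamma}<0.99$, the bracket is less than $1$ for large $b$. Then $\sum_ve^{-\lambda G(v,0)}<\infty$ almost surely, and so
\begin{equation}\label{eq:minus}
\limsup_{t\to\infty}t^{-1}\log I_t\le b/20 .
\end{equation}

\noindent\emph{The leaves.} Under both rules, $I_t$ jumps at rate $b(|T_t|-I_t)$. Compensating $H(I_t+1)$ gives, almost surely,
\[
\log(I_t+1)=b\int_0^t\frac{|T_{t'}|-I_{t'}}{I_{t'}+1}\,\dd t'+O(1).
\]
By \eqref{eq:plus}, the integrand has upper limit at least $1/12$ under $f^+$. By \eqref{eq:minus}, it has lower limit at most $1/20$ under $f^-$. So Lemma~\ref{lem:switch} applies with $x_+=1/13$ and $x_-=1/21$. \qed

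\subsection{Range Three: Proof of Theorem~\ref{th:three}}

\subsubsection{The Attachment Rule}
We may assume $\eps\le1/20$. Fix a sign $s$ and an integer $K$, to be chosen later. Call a vertex \emph{inert}, a \emph{relay} or a \emph{display} according as its weight is $0$, $1$ or $2$. For a vertex $w$ let
\[
M_w=\sum_{u\text{ a relay child of }w}(-1)^{\deg^+(u,T)} .
\]
The \emph{signal} of a non-root vertex $w$ is $s_w=1$ if $M_{p(w)}\ge0$, and $s_w=-1$ otherwise. The signal of the root is $s$.

To \emph{transfer} an amount $a$ from a set $P$ to a set $P'$, we subtract $a/|P|$ from the fitness of each member of $P$ and add $a/|P'|$ to that of each member of $P'$. A negative amount is moved in the opposite direction. We define $f^s$ by starting from fitness $1$ and making the following transfers among the children of each $w$.
\begin{enumerate}
\item Let $\mathcal E_w$ and $\mathcal O_w$ be the sets of relay children with positive even out-degree and with odd out-degree. Put $m_w=\min(|\mathcal E_w|,|\mathcal O_w|)$. If $m_w>0$, transfer $\eps s_wm_w$ from $\mathcal E_w$ to $\mathcal O_w$.
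\item Call $w$ \emph{lit} if it is inert, has at least $K$ children, and has both leaves and non-leaves among its display children. If $w$ is lit, transfer $\eps s_w$ from these leaves to these non-leaves.
\end{enumerate}
The first transfer pushes $M_w$ towards the sign $s_w$, and so passes the signal on. The second makes the signal visible in the number of leaves.

The rule $f^s$ has range $3$, takes values in $[1-\eps,1+\eps]$, and has $\cZ_n=n$. The rules $f^+$ and $f^-$ differ only at children of the root. Observe also that an inert vertex has fitness $1$, and that the growth of its subtree has no effect on any fitness outside that subtree.

\subsubsection{Following a Typical Vertex}
We run the process in continuous time from an arbitrary finite tree $T_0$. Each vertex $u$ has a clock of rate $1$. When it rings, a new vertex is attached to $u$, with one exception. If $u$ belongs to a set $P$ that gives up an amount $a>0$, then with probability $a/|P|$ the new vertex is attached to a uniform member of the receiving set instead. That vertex is a sibling of $u$.

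The genealogy of the rings is a Yule forest. Its many-to-one formula (compare \cite{LPP}) reads
\begin{equation}\label{eq:mto}
\E\sum_{v\in T_t}\phi(v,T_t)=|T_0|\,e^t\;\tilde\E\,\phi(o_t,T_t).
\end{equation}
Under $\tilde\Prob$, the marked vertex $o_0$ is uniform in $T_0$. At each point of an independent Poisson process $\Pi$ of rate $1$, the clock of the marked vertex rings an extra time, and the mark moves to the new vertex. Each such move increases the depth of the mark by exactly one.

Call $w$ \emph{faulty} at time $t$ if its signal has a constant value $s'$ on $[t-\frac12,t]$ and yet $s'M_w(t)\le0$.

\begin{lemma}\label{lem:relay}
There are $L,c,C$, depending only on $\eps$, with the following property under $\tilde\Prob$. Condition on $\Pi$ and on the history up to time $t_0$, and let $w$ have $D$ relay children at that time. Then $w$ is faulty at some time in $[t_0+L,t_0+L+1]$ with probability at most $Ce^{-cD}$.
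\end{lemma}

\begin{proof}
Put $\eta=\eps/100$ and $L=1+\log(1/\eta)$. We may assume $\eta D\ge4$. Let $n_w$ be the number of relay children of $w$, and let $\Lambda_w$ be the number of them that are leaves. Births to these children give $M_w$ the drift $-2M_w+4\eps s_wm_w$, and give $\Lambda_w$ the drift $-\Lambda_w$. So $x=M_w/D$ and $y=\Lambda_w/D$ satisfy
\[
x(t)=x(t_0)+\int_{t_0}^t\Big(-2x+\frac{4\eps s_wm_w}D\Big)\dd t'+R_1(t),\qquad
y(t)=y(t_0)-\int_{t_0}^ty\,\dd t'+R_2(t).
\]
Each $DR_i$ is the sum of three terms:
\begin{itemize}
\item a martingale whose jumps have size at most $2$ and occur at rate at most $n_w$;
\item the effect of new children of $w$, which arrive at rate at most $2$;
\item the effect of extra rings. At most two of these matter, since each increases the depth of the mark.
\end{itemize}
By a Poisson tail bound and Bernstein's inequality for martingales, with probability at least $1-Ce^{-cD}$ we have $D\le n_w\le(1+\eta)D$ and $|R_1|,|R_2|\le3\eta$ throughout $[t_0,t_0+L+1]$. Work on this event. Solving the linear equations gives, for $t\in[t_0+L-1,t_0+L+1]$,
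\[
y(t)\le7\eta,\qquad\Big|x(t)-4\eps\int_{t_0}^te^{-2(t-t')}\frac{s_wm_w}D\,\dd t'\Big|\le7\eta .
\]
Since $m_w\le n_w/2$, we have $|x|\le\eps(1+\eta)+7\eta$ on this interval. As $|\mathcal O_w|=(n_w-M_w)/2$ and $|\mathcal E_w|=(n_w+M_w)/2-\Lambda_w$, it follows that $m_w/D\ge(1-|x|)/2-y\ge0.45$ there.

Now let $t\in[t_0+L,t_0+L+1]$, and suppose that $s_w=s'$ on $[t-\frac12,t]$. Then
\[
s'x(t)\ge0.9\,\eps(1-e^{-1})-\eps(1+\eta)e^{-1}-7\eta>0.1\,\eps ,
\]
so $w$ is not faulty at time $t$.
\end{proof}

The signal thus crosses a generation in time $1/2$, while the mark needs time $1$ on average. This is why the signal can keep up with the growth of the tree.

\begin{lemma}\label{lem:signal}
Let $\mathcal I_t$ be the event that $o_t$ is inert and has at least $K$ children at time $t$. There are $c,C$, depending only on $\eps$, such that for every $T_0$,
\[
\lim_{t\to\infty}\tilde\Prob(\mathcal I_t)=\tfrac13\,2^{-K},\qquad
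\limsup_{t\to\infty}\tilde\Prob\big(\mathcal I_t,\ s_{o_t}(t)\ne s\big)\le C(2+c)^{-K}.
\]
\end{lemma}

\begin{proof}
Condition on $\Pi$ and $o_0$. Let $t_1>\dots>t_k$ be the points of $\Pi$ in $[0,t]$, and put $t_j=0$ for $j>k$. We may ignore the event $k=0$, which has probability $e^{-t}$.

Let $a_1,\dots,a_h$ be the successive ancestors of $a_0=o_t$, so that $a_h$ is the root and $h\le k+|T_0|$. New vertices are only ever redirected to siblings. So for $j\le k$, the ancestor $a_j$ is the parent of the vertex born at time $t_j$, and for $j>k$ it is an ancestor of $o_0$. In either case $a_j$ is known at time $t_j$.

Put $g_j=t-t_j-j/2$. We claim that
\begin{equation}\label{eq:prop}
\tilde\Prob\big(s_{o_t}(t)\ne s\mid\Pi,o_0\big)\le C\sum_{j=1}^he^{-cg_j}.
\end{equation}
By enlarging $C$, we may assume that $g_j\ge L$ for every $j$. Suppose that no $a_j$ is faulty during $[t-j/2,t]$. Downward induction from $j=h$ then shows that $a_j$ has signal $s$ throughout $[t-j/2,t]$. In particular $s_{o_t}(t)=s$.

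To bound the chance of a fault, cover $[t-j/2,t]$ by unit intervals starting at the times $t-j/2+i$, with $i\ge0$. After time $t_j$, the vertex $a_j$ gains relay children at rate at least $1/4$. So at time $t-j/2+i-L$, their number dominates a Poisson variable with mean $(g_j+i-L)/4$. Applying Lemma~\ref{lem:relay} and summing over $i$ proves \eqref{eq:prop}. We may take $c\le1$, so that $e^{c/2}<1+c$.

Extend $\Pi$ to negative times, and let $\xi_1,\xi_2,\dots$ be its gaps going backwards from $t$. These are independent exponential variables with mean $1$, and $t-t_j=\xi_1+\dots+\xi_j$ for $j\le k$. Given $\xi_1$, the terms of \eqref{eq:prop} with $j\le k$ therefore have total mean at most
\[
Ce^{-c\xi_1}\sum_{j\ge0}\Big(\frac{e^{c/2}}{1+c}\Big)^j\le Ce^{-c\xi_1}.
\]
There are at most $|T_0|$ terms with $j>k$. Each is at most $Ce^{-ct+c(k+|T_0|)/2}$, and the mean of this tends to $0$ because $e^{c/2}-1<c$.

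Given $\Pi$, the vertex $o_t$ is inert with probability $1/3$. In that case its out-degree is Poisson with mean $\xi_1$, and is independent of its signal, by the observation after the definition of $f^s$. Both assertions now follow from the identity
\[
\int_0^\infty e^{-\lambda a}\,\Prob(\mathrm{Poisson}(a)\ge K)\,\dd a=\lambda^{-1}(1+\lambda)^{-K},
\]
applied with $\lambda=1$ and with $\lambda=1+c$.
\end{proof}

\subsubsection{Completion of the Proof}
An inert vertex with at least $K$ children at time $t-1$ is lit at time $t$ with conditional probability at least an absolute constant $c_0>0$. Indeed, it suffices that in successive thirds of $[t-1,t]$ it gains a display child, that child reproduces, and it gains a second display child which stays a leaf.

Put $\Theta_t=\sum_{w\text{ lit}}s_w$. By \eqref{eq:mto} and Lemma~\ref{lem:signal},
\[
\liminf_{t\to\infty}\frac{s\,\E\Theta_t}{|T_0|e^t}\ge\frac{c_0}{3e}\,2^{-K}-2C(2+c)^{-K}=:\delta .
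\]
We fix $K$ so large that $\delta>0$. Neither $K$ nor $\delta$ depends on $T_0$ or $s$.

Let $\mathcal L_t$ be the number of leaves of $T_t$. Their total fitness is $\mathcal L_t-\eps\Theta_t$. So $y(t)=\E\mathcal L_t/(|T_0|e^t)$ solves
\[
y'=1-2y+\frac{\eps\,\E\Theta_t}{|T_0|e^t},
\qquad\text{whence}\qquad\liminf_{t\to\infty}s\big(y(t)-\tfrac12\big)\ge\frac{\eps\delta}2 .
\]
The martingale $e^{-t}|T_t|$ converges almost surely and in $L^2$ to a limit $\mathcal W>0$. Let $\bar X=\limsup_ts(\mathcal L_t/|T_t|-\frac12)$. By uniform integrability and the reverse Fatou lemma, $\E[\mathcal W\bar X]\ge\frac{\eps\delta}2|T_0|$. This holds for every initial tree, so the Markov property gives
\[
\E\big[\mathcal W\bar X\mid(T_{t'})_{t'\le t}\big]\ge\frac{\eps\delta}2\,e^{-t}|T_t| .
\]
Letting $t\to\infty$, we find that $\bar X\ge\eps\delta/2$ almost surely. Lemma~\ref{lem:switch}, with $x_\pm=\frac12\pm\frac{\eps\delta}2$, now completes the proof. \qed

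\begin{rmq}
One may instead let the weight of the root choose between $f^+$ and $f^-$ once and for all. This gives a rule with no switching, under which every vertex is chosen with probability between $(1-\eps)/n$ and $(1+\eps)/n$. The proof above shows that $N_0(n)/n$ still has no deterministic almost sure limit.
\end{rmq}

\end{document}
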